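\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\car}{car}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Grk}{\Gr^{\ge0}_{k,n}}
\newcommand{\tZ}{\widetilde{Z}}

\title[Boundary strata of the amplituhedron]{Grassmannian forests and the boundary strata of the $m=4$ amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $m=4$ amplituhedron $\A_{n,k}(Z)$ is the image of the totally nonnegative Grassmannian under the map induced by a positive matrix $Z$. We determine its boundary strata for all $n$, $k$ and $Z$. Among the positroid cells that meet a fiber of this map there is always a largest one, and the images of these cells partition the amplituhedron into open balls. The balls are indexed by Grassmannian forests together with two sets of marked points, and we compute their dimensions.

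As an application we give the rank generating function of the strata. It is obtained from the Moerman--Williams generating function for Grassmannian forests by a rational substitution. We also show that the strata form a regular CW complex if and only if $k\le1$ or $n=k+4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Amplituhedra are subsets of Grassmannians which generalize cyclic polytopes. Given an $n\times(k+m)$ matrix $Z$ with positive maximal minors, Arkani-Hamed and Trnka \cite{AT} defined the \emph{amplituhedron} $\A_{n,k,m}(Z)$ as the image of the \emph{totally nonnegative Grassmannian} $\Grk$ under the map $\tZ:C\mapsto CZ$. The case $m=4$, which we denote by $\A_{n,k}$, encodes tree-level scattering amplitudes of maximally supersymmetric Yang--Mills theory in momentum twistor space. Its boundaries are meant to record the singularities of those amplitudes. The \emph{momentum amplituhedron} of \cite{DFLP} plays the same role in momentum space.

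The boundary strata of amplituhedra are understood in several cases. For $k=1$ they are the faces of a cyclic polytope, and for $n=k+m$ they are the positroid cells \cite{Pos06,Wil}. The case $m=1$ was treated by Karp and Williams \cite{KW}, and the case $m=2$ by {\L}ukowski \cite{Luk} and Lam \cite{Lam24}. Ferro, {\L}ukowski and Moerman \cite{FLM} conjectured a description of the strata of the momentum amplituhedron, which Moerman and Williams \cite{MW} recast in terms of \emph{Grassmannian forests} and enumerated. For $\A_{n,k}$ itself, Even-Zohar, Lakrec and Tessler \cite{ELT} found the hypersurfaces containing the boundary and proved that the interior is an open ball. Lam \cite{Lam26} recently proved that $\A_{n,k}$ is a closed ball. Its boundary structure is described in \cite{FLM} as unknown and much more complicated than in momentum space, and we are not aware of a later classification.

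In this paper we classify and enumerate the boundary strata of $\A_{n,k}$, for every $n$, $k$ and $Z$. We show that each fiber of $\tZ$ meets a unique largest positroid cell, its \emph{carrier}, and that the images of the carriers partition $\A_{n,k}$ into open balls (Theorem~\ref{thm:balls}). These strata can also be defined without mentioning positroids (Proposition~\ref{prop:intrinsic}). They are indexed by triples $(F,J_0,J_1)$, where $J_0$ and $J_1$ are disjoint subsets of $[n]$ and $F$ is a \emph{simple} Grassmannian forest on the remaining points (Theorem~\ref{thm:main}). This yields their rank generating function (Theorem~\ref{thm:GF}); for example, $\A_{8,2}$ has $28,168,420,600,584,392,152,24,1$ strata of dimensions $0,1,\dots,8$. Finally, we find that the analogue for $\A_{n,k}$ of the regular CW conjecture in \cite{MW} holds only when $k\le1$ or $n=k+4$ (Theorem~\ref{thm:closure}). None of these results assumes a conjecture about the momentum amplituhedron.

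Our main step is to show that a fiber of $\tZ$ over a boundary point is a product of fibers for two smaller amplituhedra. The gluing operation behind this is the factorization of amplitudes, and it is close to the BCFW product of \cite{ELT,ELPSTW}. To pass to forests we use \emph{T-duality} \cite{ABCGPT,LPW}, in a linear-algebraic form that appears in \cite{ABCGPT} and was developed by Galashin \cite{Gal}. The base case of our induction is the theorem of \cite{ELT} about the interior.

Section~\ref{sec:glue} reviews sign variation and studies the gluing operation. Section~\ref{sec:forests} recalls Grassmannian forests and computes the T-dual of a gluing. Section~\ref{sec:amp} applies these tools to the amplituhedron. An appendix lists some rank generating functions.

\section{Splitting and gluing in the totally nonnegative Grassmannian}\label{sec:glue}

\subsection{Positroid cells and sign variation}

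A $k$-dimensional subspace $C\subset\R^n$ is \emph{nonnegative} if it is the row span of a $k\times n$ matrix whose maximal minors $\Delta_X$ are nonnegative. These subspaces form $\Grk$. The sets $X$ with $\Delta_X\ne0$ are the \emph{bases} of $C$. For $I\subset[n]$, let $r_C(I)$ be the rank of the columns indexed by $I$, and let $C_I$ be the space of vectors of $C$ supported in $I$. Thus $\dim C_I=k-r_C([n]\setminus I)$. We call $a$ a \emph{coloop} if $e_a\in C$, and a \emph{loop} if column $a$ is zero.

A \emph{positroid cell} consists of all points of $\Grk$ with a given set of bases. We use the following facts from \cite{Pos06,KLS}. The cells $S_f$ are indexed by bounded affine permutations $f$, where $f(a)$ is the least $b\ge a$ such that column $a$ lies in the span of columns $a+1,\dots,b$, read cyclically. The rank of a cyclic interval is
\begin{equation}\label{eq:rank}
r_f([a,b])=\#\{x\in[a,b]: f(x)>b\}.
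\end{equation}
We write $f\le g$ if $S_f\subset\overline{S_g}$. This holds if and only if every basis of $f$ is a basis of $g$, if and only if $r_f\le r_g$ on all cyclic intervals.

Let $\var(u)$ be the number of sign changes of $u\in\R^n$, ignoring zeros.

\begin{theorem}[Gantmacher--Krein; see {\cite{Karp}}]\label{thm:GK}
A $k$-dimensional subspace is nonnegative if and only if $\var(u)\le k-1$ for all its nonzero vectors $u$. A subspace of codimension $d$ is the kernel of an $n\times d$ matrix with positive maximal minors if and only if $\var(u)\ge d$ for all its nonzero vectors $u$.
\end{theorem}

We index coordinates by $\mathbb Z$, with $e_{a+n}=(-1)^{k-1}e_a$. Any $n$ consecutive integers form a \emph{window} and give an ordered basis of $\R^n$. Nonnegativity of a $k$-dimensional subspace does not depend on the window, and neither does the inequality $\var(u)\le k+3$. If $I$ is an interval in a window, then $C_I\subset\R^I$ is nonnegative, and its cell is determined by that of $C$; indeed its minors are among those of $C$.

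We also need the removal of a bridge. The next statement is the case $f(1)<f(2)=b$ of \cite[Proposition 7.10]{Lam16}.

\begin{lemma}\label{lem:bridge}
Let $C$ be nonnegative, with columns $m_1,m_2,\dots$. Suppose that $m_3,\dots,m_{b-1}$ span a hyperplane $H$ containing none of $m_1,m_2,m_b$. Choose $t$ with $m_2-tm_1\in H$. Replacing $m_2$ by $m_2-tm_1$ gives a nonnegative subspace, whose cell depends only on the cell of $C$.
\end{lemma}

\subsection{Short vectors}

\begin{definition}
An \emph{edge} is a set $\{a,a+1\}$, taken modulo $n$. A subset of $[n]$ is \emph{short} if it lies in a union of two edges, and a nonzero vector is \emph{short} if its support is. A subspace or cell is \emph{nondegenerate} if it has no nonzero vector supported on a single edge.
\end{definition}

The following lemma is an instance of the fact that circuits and cocircuits of a positroid do not cross \cite{dS}.

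\begin{lemma}\label{lem:cross}
Divide a window into consecutive intervals $P,A,P',B$. Suppose that $C\in\Grk$ has a nonzero vector $c$ of minimal support, and that this support lies in $P\cup P'$ and meets both $P$ and $P'$. Then $r_C(A\cup B)=r_C(A)+r_C(B)$.
\end{lemma}

\begin{proof}
By minimality, the columns outside the support of $c$ span a hyperplane $H$. If the claim fails, some minimal dependent set of columns in $A\cup B$ contains an element $\alpha\in A$ and an element $\beta\in B$. Then there is a set $J$ such that $J\cup\alpha$ and $J\cup\beta$ are both bases of $H$. Take $x\in P$ and $y\in P'$ in the support of $c$. In the Pl\"ucker relation
\[
\Delta_{Jxy}\Delta_{J\alpha\beta}=\Delta_{Jx\alpha}\Delta_{Jy\beta}+\Delta_{Jx\beta}\Delta_{J\alpha y},
\]
the left side is zero and the right side is positive, a contradiction.
\end{proof}

\subsection{Gluing along a short vector}\label{sec:gluing}

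Fix integers $a\le a^+<b\le b^+<a+n$ with $a^+-a\le1$ and $b^+-b\le1$. Fix also $k_L,k_R\ge0$ with $k_L+k_R=k-1$. Define intervals of integers
\begin{gather*}
P=[a,a^+],\qquad A=(a^+,b),\qquad P'=[b,b^+],\qquad B=(b^+,a+n),\\
L=[a,b^+),\qquad R=[b,a^++n).
\end{gather*}
Let $\epsilon\in\{0,1,2\}$ be the number of singletons among $P$ and $P'$, so that $|L|+|R|=n+2-\epsilon$. We regard $L$ and $R$ as disjoint, and call their first elements $v$ and $v'$.

One may picture a closed polygon with $n$ vertices that passes twice through one point. Each passage occurs at a vertex or inside an edge, as recorded by $P$ and $P'$. Then $L$ and $R$ index the vertices of the two resulting loops.

Let $T\cong\R^{3-\epsilon}$ be the set of vectors $c=p+(-1)^{k_L}p'$, where $p\in\R^P$ and $p'\in\R^{P'}$ have positive entries and $p_a=1$. Given $c\in T$, define $\pi:\R^L\oplus\R^R\to\R^n$ by $e_v\mapsto p$, $e_{v'}\mapsto p'$, and $e_x\mapsto e_x$ for all other $x$. Let $\pi_L$ and $\pi_R$ be its restrictions to the two summands. Both are injective.

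\begin{definition}
Let $V$ be the set of $C\in\Grk$ such that $r_C(A)=k_L$ and $C_{P\cup P'}$ is spanned by a vector with support exactly $P\cup P'$. Let $V_L$ be the set of nonnegative $k_L$-dimensional subspaces of $\R^L$ in which no nonzero vector vanishes on $A$. Define $V_R$ in the same way, using $k_R$, $R$ and $B$. The \emph{gluing} of $c\in T$, $C^L\in V_L$ and $C^R\in V_R$ is
\[
\gamma(c,C^L,C^R)=\langle c\rangle+\pi_LC^L+\pi_RC^R.
\]
\end{definition}

If $C$ has a short vector and no coloop, then it lies in one of the sets $V$: choose a short vector of minimal support, and divide that support into $P$ and $P'$.

\begin{proposition}\label{prop:glue}
The map $\gamma$ is a homeomorphism $T\times V_L\times V_R\to V$, and its inverse is given by $C^L=\pi_L^{-1}C$ and $C^R=\pi_R^{-1}C$. For cells $S_{f_L}\subset V_L$ and $S_{f_R}\subset V_R$, it maps $T\times S_{f_L}\times S_{f_R}$ onto a positroid cell, which we denote by $f_L*f_R$. The operation $*$ preserves the order on cells.
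\end{proposition}

\begin{proof}
Let $U\subset\R^L$ be any nonnegative subspace with $\dim U\equiv k_L\pmod2$, and let $C^R\in V_R$. Since $e_{v'}\notin C^R$, the space
\begin{equation}\label{eq:node}
N(U,C^R)=\langle e_v+(-1)^{k_L}e_{v'}\rangle+U+C^R\ \subset\ \R^L\oplus\R^R
\end{equation}
has dimension $\dim U+k_R+1$. Expanding along the first generator, we see that its minor on $X_L\sqcup X_R$ is
\[
\Delta_{X_L\setminus v}(U)\,\Delta_{X_R}(C^R)+\Delta_{X_L}(U)\,\Delta_{X_R\setminus v'}(C^R).
\]
Here the first term occurs only if $v\in X_L$, the second only if $v'\in X_R$, and minors of the wrong size are zero. So $N(U,C^R)$ is nonnegative.

On the cyclic sequence $L\sqcup R$, the map $\pi$ treats each of $v$ and $v'$ in one of two ways. It either rescales that coordinate, or deletes it after adding positive multiples of it to its two neighbors. In a suitable window, each operation is given by a totally nonnegative matrix, whose pattern of nonzero minors does not depend on $c$. In particular, $\pi$ preserves the inequality $\var\le k+3$.

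Now let $C=\gamma(c,C^L,C^R)=\pi N(C^L,C^R)$. If $\tau c+\pi u+\pi w$ vanishes on $A$, where $u\in C^L$ and $w\in C^R$, then $u=0$. If it vanishes on $B$, then $w=0$. Hence $\dim C=k$, $C_{P\cup P'}=\langle c\rangle$, and $r_C(A)=k_L$. The image of $\pi_L$ vanishes on $B\cup\{b^+\}$, so $\pi_L^{-1}C=C^L$, and likewise $\pi_R^{-1}C=C^R$. By Cauchy--Binet, the minors of $C$ are sums of products of minors of $C^L$ and $C^R$, with positive coefficients. So $C\in V$, and the cell of $C$ is a monotone function of the cells of $C^L$ and $C^R$.

Conversely, let $C\in V$, and let $c$ span $C_{P\cup P'}$, with $c_a=1$. Lemma~\ref{lem:cross} gives $r_C(B)=k_R$. Choose bases of the columns in $A$ and in $B$, and adjoin one $x\in P\cup P'$. The resulting minor is a fixed multiple of $c_x$ if $x\in P$, and the same multiple of $(-1)^{k_L}c_x$ if $x\in P'$. Therefore $c\in T$.

The space $C_{[a,b^+]}$ consists of the vectors vanishing on $B$, so it is nonnegative of dimension $k_L+1$. Its columns in $A$ span a hyperplane that contains no column of $P\cup P'$. If $|P|=2$, apply Lemma~\ref{lem:bridge} to it; this is exactly the change of basis from $e_a$ to $p$. Passing to the vectors that vanish at $b^+$ then gives $\pi_L^{-1}C$. Thus $C^L=\pi_L^{-1}C$ is nonnegative of dimension $k_L$, and its cell depends only on the cell of $C$. A vector of $C^L$ vanishing on $A$ maps to a multiple of $c$ vanishing at $b^+$, so $C^L\in V_L$. The same argument, in the window starting at $b$, applies to $C^R$. Counting dimensions gives $C=\gamma(c,C^L,C^R)$. The inverse map is continuous because it is given by intersections of constant dimension.
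\end{proof}

\section{Grassmannian forests and T-duality}\label{sec:forests}

\subsection{Grassmannian forests}

We follow \cite{Pos18,MW}.

\begin{definition}
A \emph{Grassmannian forest} $F$ is a forest embedded in a disk, with $n$ boundary vertices of degree $1$ and no vertices of degree $2$, in which every tree reaches the boundary. Each internal vertex $w$ has a \emph{helicity} $h(w)$. If $w$ is a leaf, it is adjacent to the boundary and $h(w)\in\{0,1\}$. Otherwise $1\le h(w)\le\deg w-1$. A vertex is \emph{white} if $h(w)=1$, \emph{black} if $h(w)=\deg w-1$, and \emph{generic} otherwise. The forest is \emph{contracted} if no two white vertices and no two black vertices are adjacent.

A tree has helicity $1+\sum_w(h(w)-1)$, and the helicity $h$ of $F$ is the sum over its trees. We say that $F$ has \emph{type} $(h,n)$. Its \emph{mom-dimension} is
\begin{equation}\label{eq:dimM}
\dim_\M F=\#\{\text{trees of }F\}+\sum_{w\text{ generic}}(2\deg w-5)+\sum_{w\text{ white or black}}(\deg w-2).
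\end{equation}
\end{definition}

A \emph{perfect orientation} of $F$ has exactly $h(w)$ incoming edges at each internal vertex $w$. The sets of boundary sources of perfect orientations are the bases of a positroid cell of $\Gr^{\ge0}_{h,n}$, which we also denote by $F$. Contracting an edge between two white or two black vertices changes neither this cell nor $\dim_\M F$, and distinct contracted forests give distinct cells \cite{Pos18,MW}.

\begin{definition}
A cell is \emph{simple} if it has no loops and no two cyclically consecutive columns are parallel. A contracted forest is \emph{simple} if its cell is.
\end{definition}

The loops of a contracted forest are its leaves of helicity $0$. Two boundary vertices give parallel nonzero columns exactly when they are joined by an edge or are adjacent to the same white vertex. Indeed, if the path between them has a vertex of helicity at least $2$, we can direct the path toward that vertex and complete this to a perfect orientation.

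Call a cyclic interval $I$ \emph{thin}, for a cell of rank $h$, if $r(I)+r([n]\setminus I)\le h+1$. The thin intervals of a forest suffice to cut out its cell.

\begin{lemma}\label{lem:thin}
Let $F$ be a Grassmannian forest of type $(h,n)$, and let $g$ be a cell of $\Gr^{\ge0}_{h,n}$. If $r_g(I)\le r_F(I)$ for every interval $I$ that is thin for $F$, then $g\le F$.
\end{lemma}

\begin{proof}
Let $X$ be a basis of $g$. We construct a perfect orientation of each tree $t$ of $F$ with sources in $X$. The gap $I$ between two consecutive boundary vertices of $t$ is a union of boundaries of other trees, so $r_F(I)+r_F([n]\setminus I)=h$. Applying the hypothesis to $I$ and its complement gives $|X\cap I|=r_F(I)$. Hence $X$ contains exactly $h(t)$ boundary vertices of $t$.

Cutting an edge of $t$ gives two trees, of helicities $h_1$ and $h_2$, with $h_1+h_2=h(t)+1$. Let $X_1$ and $X_2$ be the parts of $X$ on the two sides. Adding gaps to the two sides produces two complementary thin intervals, so $|X_i|\le h_i$. Thus equality holds for exactly one $i$, and we direct the edge away from that side.

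Let $w$ be an internal vertex. Let $h_j$ and $X_j$ now refer to the branches beyond the edges at $w$. The number of incoming edges at $w$ is
$\sum_j(|X_j|-h_j+1)=h(t)-\sum_j(h_j-1)=h(w)$, as required.
\end{proof}

\subsection{T-duality}

A cell $f$ is nondegenerate if and only if $f(a)\le a+n-2$ for all $a$. It is simple if and only if $f(a)\ge a+2$ for all $a$. So the formula
\[
\hat f(a-1)=f(a)+1
\]
defines a bijection $f\mapsto\hat f$, called \emph{T-duality}, from the nondegenerate cells of $\Grk$ to the simple cells of $\Gr^{\ge0}_{k+2,n}$. By \eqref{eq:rank},
\begin{equation}\label{eq:T}
r_{\hat f}([a,b])=r_f([a+1,b-1])+2\qquad(a<b<a+n).
\end{equation}
In particular, $f\le g$ if and only if $\hat f\le\hat g$.

\begin{proposition}\label{prop:Tglue}
Suppose that $f=f_L*f_R$ is nondegenerate. Then so are $f_L$ and $f_R$. If $\hat f_L$ and $\hat f_R$ are Grassmannian forests $F_L$ and $F_R$, then $\hat f$ is a Grassmannian forest $F$, and
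\[
\dim_\M F=\dim_\M F_L+\dim_\M F_R+\epsilon-1.
\]
\end{proposition}

\begin{proof}
Let $C=\gamma(c,C^L,C^R)\in S_f$. Modulo $c$, the map $\pi$ sends a nonzero vector supported on an edge of $L$ or $R$ to a nonzero vector supported on an edge of $[n]$. So the two pieces are nondegenerate. The rest of the proof concerns only ranks. We may therefore rescale coordinates by nonzero numbers, ignore the sign in $e_{a+n}$, and assume that $c=p-p'$, where $p$ and $p'$ are the indicator vectors of $P$ and $P'$.

\emph{Step 1: a model for T-duality.} Choose a generic linear map $\R^n/C\to\R^2$, and let $\lambda_x$ be the image of $e_x$. Consecutive vectors $\lambda_x,\lambda_{x+1}$ are independent. Given $u\in\R^n$, let $\xi_x$ be the linear form with values $u_x,u_{x+1}$ on them. Then $\xi_x-\xi_{x-1}=m_x\det(\lambda_x,\cdot)$ for a scalar $m_x$. We call $m=(m_x)$ the \emph{jump vector} of $u$. The map $u\mapsto m$ has a two-dimensional kernel, and its image is the space of linear relations among the $\lambda_x$. Let $\hat C$ be the preimage of $C$, which has dimension $k+2$.

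For $x<y$, the map $u\mapsto m$ identifies the vectors of $\hat C$ vanishing on $[x,y]$ with the vectors of $C$ vanishing on $[x+1,y-1]$. By \eqref{eq:T}, $\hat C$ has the same ranks as $\hat f$ on cyclic intervals. Composing with $\pi$ gives vectors $\lambda$ for $L$ and $R$, with $\lambda_v=\lambda_{v'}$. These define $\hat C^L$ and $\hat C^R$ in the same way.

\emph{Step 2: the model of a gluing.} Take $u^L\in\hat C^L$ and $u^R\in\hat C^R$ with $u^L_v=u^R_{v'}$, and with jump vectors $m^L$ and $m^R$. Together they give a vector $\tilde u$ on the cyclic sequence $L\sqcup R$. Its jumps agree with $m^L$ and $m^R$ away from $v$ and $v'$, and its jumps at $v$ and $v'$ add up to $m^L_v+m^R_{v'}$. So its jump vector has the form $\tilde m=m^L+m^R+\tau(e_v-e_{v'})$.

The sequence $L\sqcup R$ is obtained from $[n]$ by inserting $v$ into the edge $P$ if $|P|=2$, and $v'$ into the edge $P'$ if $|P'|=2$. Let $u$ be the restriction of $\tilde u$ to $[n]$. We claim that $u$ has jump vector $\pi\tilde m$. This is clear when the inserted values of $\tilde u$ are obtained by linear interpolation. Changing an inserted value, say at $v$, changes $\tilde m$ by a multiple of the relation between $\lambda_v$ and its two neighbors, and $\pi$ kills this relation. So the claim holds, and $u\in\hat C$.

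If $\epsilon=0$, then $v$ is not a coloop of $\hat C^L$, since the jump vector of $e_v$ is nonzero and vanishes on $A$. Likewise $v'$ is not a coloop of $\hat C^R$. It follows in all cases that $(u^L,u^R)\mapsto u$ is injective. The pairs form a space of dimension $k_L+k_R+3=k+2$, so they give all of $\hat C$. Thus the matroid of $\hat C$ is the parallel connection \cite[Section 7.1]{Ox} of the matroids of $\hat C^L$ and $\hat C^R$ along $v=v'$, with $\epsilon$ copies of this element retained.

\emph{Step 3: ranks of intervals.} Let $I$ be a cyclic interval of $[n]$, with parts $I_L\subset L\setminus v$ and $I_R\subset R\setminus v'$. Its rank in the parallel connection is
\[
\min\{\,r(I_L\cup v)+r(I_R\cup v')-1,\ \ r(I_L)+r(I_R)\,\},
\]
where the second term is omitted if $I$ contains a retained copy. We claim that this depends only on the ranks of cyclic intervals in $L$ and $R$. If $I$ equals $I_L$ or $I_R$, the rank is computed on that side. Otherwise $I_L\cup v$ and $I_R\cup v'$ are cyclic intervals. So are $I_L$ and $I_R$, unless one of them, say $I_L$, consists of an initial and a final part of $L\setminus v$. In that case $I$ contains $R\setminus v'$ and all retained copies. If $\epsilon>0$, the second term is omitted. If $\epsilon=0$, then $I_R$ spans $v'$, so the first term is the minimum. This proves the claim.

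Now join the legs $v$ of $F_L$ and $v'$ of $F_R$ to a new white vertex that has $\epsilon$ boundary legs. Contract adjacent vertices of the same color, including white leaves, and erase vertices of degree $2$. The result is a Grassmannian forest $F$. Its perfect orientations show that its matroid is the parallel connection of $F_L$ and $F_R$, with $\epsilon$ copies retained. By the claim, $F$ and $\hat C$ have the same ranks on cyclic intervals, so $\hat f=F$. In \eqref{eq:dimM}, the new vertex contributes $\epsilon$, and the number of trees drops by one.
\end{proof}

\section{The amplituhedron}\label{sec:amp}

\subsection{The fibers of the amplituhedron map}

Let $n\ge k+4$, and let $Z$ be an $n\times(k+4)$ matrix with positive maximal minors. The amplituhedron is $\A_{n,k}=\tZ(\Grk)\subset\Gr_{k,k+4}$. If $K=\{u: uZ=0\}$, then $\tZ(C)=\tZ(C')$ if and only if $C+K=C'+K$. For our induction it is convenient to allow smaller $n$.

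\begin{definition}
Let $0\le k\le n$. A subspace $K\subset\R^n$ is \emph{admissible for $k$} if $\dim K=\max(0,n-k-4)$ and $\var(u)\ge k+4$ for all nonzero $u\in K$. The \emph{fiber} of $C\in\Grk$ is the set of $C'\in\Grk$ with $C'+K=C+K$.
\end{definition}

By Theorem~\ref{thm:GK}, when $n\ge k+4$ the admissible subspaces are exactly the kernels of positive matrices $Z$. Also $C\cap K=0$ for all $C\in\Grk$.

\begin{lemma}\label{lem:short}
Every short vector of $C+K$ lies in $C$. In particular, all points of a fiber have the same short vectors.
\end{lemma}

\begin{proof}
Let $u+\kappa$ be short, with $u\in C$ and $\kappa\in K$. Outside two edges we have $\kappa=-u$. Inserting the two entries of an edge into a sequence adds at most two sign changes. So $\var(\kappa)\le k+3$ if $k\ge1$. If $k=0$, then $\kappa$ has at most four nonzero entries, and the same bound holds. Hence $\kappa=0$.
\end{proof}

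Suppose that $C$ has a coloop $a$. In the window starting at $a$, write $C=\langle e_a\rangle\oplus C^R$, with $C^R\in\Gr^{\ge0}_{k-1,n-1}$. Deleting the first coordinate of $K$ gives a subspace $K^R$ that is admissible for $k-1$. By Lemma~\ref{lem:short}, the fiber of $C$ is $\langle e_a\rangle\oplus(\text{fiber of }C^R)$. We call this the \emph{coloop step}. The next result handles all other short vectors.

\begin{proposition}\label{prop:fiber}
Let $C=\gamma(c,C^L,C^R)\in V$, and let $K$ be admissible for $k$. Then
\[
K^L=\pi_L^{-1}\big(K+\langle c\rangle+\pi_RC^R\big),\qquad K^R=\pi_R^{-1}\big(K+\langle c\rangle+\pi_LC^L\big)
\]
are admissible for $k_L$ and $k_R$. The fiber of $C$ consists of the gluings $\gamma(c,D^L,D^R)$, where $D^L$ ranges over the fiber of $C^L$ for $K^L$, and $D^R$ over the fiber of $C^R$ for $K^R$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove admissibility for $K^L$. Since $K\cap C=0$, the codimension of $K^L$ is at most $k+4-(k_R+1)=k_L+4$.

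Suppose that $0\ne u\in K^L$ and $\var(u)\le k_L+3$. Then $\kappa=\pi u+\tau c+\pi w$ lies in $K$ for some $\tau\in\R$ and $w\in C^R$. The maximal blocks of $u$ of constant sign span a nonnegative subspace of dimension at most $k_L+4$. Append dummy coordinates to $L$, and adjoin their unit vectors, to obtain a nonnegative subspace $U\ni u$ of dimension exactly $k_L+4$. The vector $u+\tau(e_v+(-1)^{k_L}e_{v'})+w$ lies in the space $N(U,C^R)$ of \eqref{eq:node}, which is nonnegative of dimension $k+4$. So this vector has at most $k+3$ sign changes. Its dummy entries vanish, and $\pi$ maps it to $\kappa$. Hence $\var(\kappa)\le k+3$, and $\kappa=0$. Looking at the coordinates in $B$ gives $w=0$. The coordinate $b^+$ then gives $\tau=0$, so $u=0$, a contradiction.

Thus all nonzero vectors of $K^L$ have at least $k_L+4$ sign changes. This forces $\dim K^L\le\max(0,|L|-k_L-4)$, so $K^L$ is admissible. By its definition,
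\begin{equation}\label{eq:restrict}
\pi_L^{-1}(C+K)=C^L+K^L.
\end{equation}

Let $D$ be in the fiber of $C$. By Lemma~\ref{lem:short}, $D_{P\cup P'}=\langle c\rangle$. So Proposition~\ref{prop:glue} splits $D$ into nonnegative pieces $D^L$ and $D^R$, whose dimensions add up to $k-1$. By \eqref{eq:restrict}, $D^L\subset C^L+K^L$. If $\dim D^L>k_L$, then the vectors of $D^L$ supported on a suitable interval form a nonnegative subspace of dimension $k_L+1$. That subspace meets $K^L$, contradicting Theorem~\ref{thm:GK}. So $\dim D^L\le k_L$, and similarly $\dim D^R\le k_R$. Both are therefore equalities, and $D^L$ and $D^R$ lie in the fibers of $C^L$ and $C^R$.

Conversely, let $D^L$ and $D^R$ lie in these fibers. A nonzero vector of $\R^L$ vanishing on $A$ is short, so $D^L\in V_L$ by Lemma~\ref{lem:short}. Likewise $D^R\in V_R$. Their gluing lies in $\Grk$, and it is contained in $C+K$ by \eqref{eq:restrict}. So it belongs to the fiber of $C$.
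\end{proof}

\subsection{The boundary stratification}

We use the following result for the interior. It is collected in this form in \cite[Section 5.1]{Lam26}.

\begin{theorem}[{\cite[Theorem 1.5, Corollary 8.8, Theorem 9.2, Lemma 9.3]{ELT}}]\label{thm:ELT}
Let $k\ge1$ and $n\ge k+4$. Let $U\subset\Grk$ be the set of subspaces with no short vector, and let $M$ be the intersection of $U$ with the union of the closures of the standard BCFW cells. For every $Z$, the set $U$ is the preimage of the interior of $\A_{n,k}$. This interior is homeomorphic to $\R^{4k}$, and $\tZ$ maps $M$ homeomorphically onto it.
\end{theorem}

\begin{definition}
If one of the cells meeting the fiber of $C$ is larger than all the others, we call it the \emph{carrier} of $C$ and denote it by $\car(C)$. For $n\ge k+4$, the \emph{strata} of $\A_{n,k}$ are the sets $\A_f=\tZ(S_f)$, where $f$ is a carrier.
\end{definition}

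This makes precise the idea in \cite{Luk,FLM} of keeping only the largest cell over each piece of the boundary. For $k=1$, the carrier of a point of the cyclic polytope is the vertex set of the smallest face containing it. For $n=k+4$, every cell is a carrier.

\begin{theorem}\label{thm:balls}
Every $C\in\Grk$ has a carrier. It depends only on the cell of $C$, and not on $K$. For $n\ge k+4$, the amplituhedron is the disjoint union of its strata, and each stratum is homeomorphic to an open ball. The strata other than the image of the top cell make up the boundary of $\A_{n,k}$.
\end{theorem}

\begin{proof}
We prove the first two assertions by induction on $k$, for all $n$, together with the following statement.
\begin{itemize}
\item[($\star$)] For each carrier $f$, the set $U_f=\{C:\car(C)=f\}$ has a relatively closed subset $M_f\cong\R^{d(f)}$ that meets each fiber in $U_f$ exactly once, for every admissible $K$.
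\end{itemize}
For $k=0$ there is nothing to prove, and $d(f)=0$. Let $k\ge1$.

Suppose first that $C$ has no short vector. This forces $n\ge k+4$, and $Y=\tZ(C)$ is an interior point. Choose a closed ball in $M$ around the preimage of $Y$, and let $g$ be a totally positive $n\times n$ matrix close to the identity. On this ball, the map $D\mapsto\tZ(Dg)$ is uniformly close to a homeomorphism onto a neighborhood of $Y$. By a degree argument, its image contains $Y$. Since $Dg$ lies in the top cell, the carrier of $C$ is the top cell. That cell has no short vectors, so by Lemma~\ref{lem:short} it is the carrier of no other subspace. Statement ($\star$) for it is Theorem~\ref{thm:ELT}, with $d(f)=4k$.

If $C$ has a coloop, all statements follow from the coloop step, which leaves $d$ unchanged.

In the remaining case, $C=\gamma(c,C^L,C^R)$. Propositions~\ref{prop:glue} and~\ref{prop:fiber} and the induction hypothesis show that the carrier exists and that
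\begin{equation}\label{eq:car}
\car(C)=\car(C^L)*\car(C^R).
\end{equation}
This depends only on the cell of $C$. If $f=f_L*f_R$ is such a carrier, then every fiber in $U_f$ meets $S_f\subset V$. Hence Proposition~\ref{prop:fiber} gives $U_f=\gamma(T\times U_{f_L}\times U_{f_R})$. Put $M_f=\gamma(T\times M_{f_L}\times M_{f_R})$. It is closed in $U_f$, since $\gamma$ is a homeomorphism. It meets each fiber exactly once, by Proposition~\ref{prop:fiber} and because $M_{f_L}$ and $M_{f_R}$ work for every admissible kernel. It is a ball of dimension
\begin{equation}\label{eq:d}
d(f)=d(f_L)+d(f_R)+3-\epsilon.
\end{equation}
This completes the induction.

Each $U_f$ is a union of fibers, all of which meet $S_f$, and it contains $S_f$. So $U_f=\tZ^{-1}(\A_f)$, and the strata partition $\A_{n,k}$. Since $\Grk$ is compact, $\tZ:U_f\to\A_f$ is a closed map. Its restriction to $M_f$ is a closed continuous bijection, so $\A_f\cong\R^{d(f)}$. The last assertion follows from Theorem~\ref{thm:ELT}.
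\end{proof}

\subsection{The strata and Grassmannian forests}

We now identify the carriers, starting with the nondegenerate ones.

\begin{lemma}\label{lem:below}
Let $f$ be a nondegenerate cell such that $\hat f$ is a Grassmannian forest. If $C\in\overline{S_f}$ is nondegenerate, then $\car(C)\le f$.
\end{lemma}

\begin{proof}
Let $g=\car(C)$, and choose $D\in S_g$ in the fiber of $C$. By Lemma~\ref{lem:short}, $D$ has the same short vectors as $C$, so it is nondegenerate. By Lemma~\ref{lem:thin}, it suffices to show that $r_{\hat g}(I)\le r_{\hat f}(I)$ whenever $I$ is thin for $\hat f$. This is clear for $|I|=1$. Otherwise let $A$ be $I$ with its two endpoints removed. By \eqref{eq:T}, it is enough to prove $r_D(A)=r_C(A)$.

If $|I|=n-1$, this holds because the complement of $A$ is short. If $2\le|I|\le n-2$, let $B$ be $[n]\setminus I$ with its endpoints removed. The complement $S$ of $A\cup B$ is a union of two edges. Thinness and \eqref{eq:T} give
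\[
\dim C_S\ge k-r_C(A)-r_C(B)\ge k-r_f(A)-r_f(B)\ge1.
\]
So $C_S=D_S$ contains a vector of minimal support, and by nondegeneracy that support meets both edges. Lemma~\ref{lem:cross} now gives
\[
r_C(A)+r_C(B)=k-\dim C_S=r_D(A)+r_D(B).
\]
Since $r_C\le r_D$, we conclude that $r_C(A)=r_D(A)$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
A nondegenerate cell $f$ of $\Grk$ is a carrier if and only if $\hat f$ is a Grassmannian forest $F$. In that case $d(f)=\dim_\M F-2(n-2k-2)$.
\end{proposition}

\begin{proof}
If $\hat f$ is a forest and $C\in S_f$, then $f\le\car(C)\le f$ by Lemma~\ref{lem:below}. So $f$ is a carrier.

Conversely, let $f$ be a carrier, and argue by induction on $k$. If $f$ has no short vector, it is the top cell, and so is $\hat f$. For $n\ge4$ this is a single generic vertex. Otherwise $k=0$, and it is a black vertex ($n=3$) or two white leaves ($n=2$). In each case $\dim_\M F=2n-4$ and $d(f)=4k$, as claimed.

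If $f$ has a short vector, then $f=f_L*f_R$, and $f_L$ and $f_R$ are carriers by \eqref{eq:car}. By induction and Proposition~\ref{prop:Tglue}, $\hat f$ is a forest. We have
\[
n-2k-2=(|L|-2k_L-2)+(|R|-2k_R-2)+\epsilon-2.
\]
So the dimension formula follows from \eqref{eq:d} and Proposition~\ref{prop:Tglue}.
\end{proof}

Now let $n\ge k+4$, and let $C\in\Grk$ be arbitrary. Let $\bar e_a$ be the image of $e_a$ in $\R^n/C$. Let $J_0$ be the set of $a$ with $\bar e_a=0$. Let $J_1$ be the set of $a\notin J_0$ such that $\bar e_a$ is parallel to the next nonzero vector in cyclic order. Put $j=|J_0|+|J_1|$.

We remove the elements of $J_0$ by coloop steps. We then remove each $a\in J_1$ by splitting with $P=\{a\}$ and $P'=\{a+1\}$. For this splitting, $L$ is a single point, $k_L=0$, $\epsilon=2$, and $C^R$ is the space of vectors vanishing at $a$. The result is a nondegenerate point of $\Gr^{\ge0}_{k-j,n-j}$, which we call the \emph{core} of $C$. Its cell depends only on the cell of $C$.

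\begin{theorem}\label{thm:main}
Let $n\ge k+4$, and let $Z$ be any $n\times(k+4)$ matrix with positive maximal minors. The strata of $\A_{n,k}(Z)$ are in bijection with the triples $(F,J_0,J_1)$ such that:
\begin{itemize}
\item $J_0$ and $J_1$ are disjoint subsets of $[n]$, with $j=|J_0|+|J_1|\le k$;
\item $F$ is a simple contracted Grassmannian forest of type $(k-j+2,\,n-j)$, with boundary vertices labelled by $[n]\setminus(J_0\cup J_1)$.
\end{itemize}
The corresponding carrier has sets $J_0$ and $J_1$, and its core is T-dual to $F$. The stratum is an open ball of codimension
\[
\big(2(n-j)-4-\dim_\M F\big)+4|J_0|+3|J_1|.
\]
\end{theorem}

\begin{proof}
The steps that produce the core can be reversed, starting from any nondegenerate cell and any disjoint sets $J_0$ and $J_1$. So the cells of $\Grk$ are in bijection with the triples $(\text{core cell},J_0,J_1)$. By the coloop step and \eqref{eq:car}, a cell is a carrier if and only if its core is. By \eqref{eq:d}, its value of $d$ exceeds that of the core by $|J_1|$. Now apply Proposition~\ref{prop:nondeg} and Theorem~\ref{thm:balls}.
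\end{proof}

The strata can be recognized directly in $\Gr_{k,k+4}$. For $Y\in\A_{n,k}$, let $z_a\in\R^{k+4}/Y$ be the image of the $a$th row of $Z$. Record which $z_a$ are zero, delete them from the cyclic sequence, and record the rank of every short subset of the remaining sequence. We call this the \emph{rank data} of $Y$.

\begin{proposition}\label{prop:intrinsic}
The strata of $\A_{n,k}$ are the connected components of the sets on which the rank data is constant.
\end{proposition}

\begin{proof}
If $Y=\tZ(C)$, then the relations among the $z_a$ form the space $C+K$. By Lemma~\ref{lem:short} and the coloop step, the zero vectors are indexed by $J_0$, and each recorded set $S$ has rank $|S|-\dim C_S$. So the rank data is constant on each stratum. It determines $J_0$, $J_1$, and the dimensions $\dim C_S$ for the short sets $S$ of the core.

The strata are connected and finite in number. It thus suffices to show that $f=g$ whenever $\A_g$ meets $\overline{\A_f}=\tZ(\overline{S_f})$ and the two strata have the same rank data. Passing to cores, we may assume that $f$ and $g$ are nondegenerate. Then $g\le f$ by Lemma~\ref{lem:below}.

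Let $I$ be thin for $\hat g$, and define $A$, $B$ and $S$ as in the proof of that lemma. If $2\le|I|\le n-2$, then $\dim C_S$ is positive and is the same for both cells. Lemma~\ref{lem:cross} gives $r_f(A)+r_f(B)=r_g(A)+r_g(B)$, and hence $r_f(A)=r_g(A)$. The cases $|I|=1$ and $|I|=n-1$ are immediate. So $\hat f$ and $\hat g$ have the same rank on $I$, and Lemma~\ref{lem:thin} gives $f\le g$.
\end{proof}

\subsection{Closure relations}

In a regular CW complex, the closure of a cell is a union of cells. For the amplituhedron, this property can fail only along degenerate strata.

\begin{theorem}\label{thm:closure}
Let $n\ge k+4$.
\begin{enumerate}
\item Let $f$ and $g$ be carriers, with $g$ nondegenerate. If $g\le f$, then $\A_g\subset\overline{\A_f}$. Otherwise $\A_g\cap\overline{\A_f}=\emptyset$.
\item The strata form a regular CW decomposition of $\A_{n,k}$ if and only if $k\le1$ or $n=k+4$.
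\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\overline{\A_f}=\tZ(\overline{S_f})$, which gives the first claim. If this set meets $\A_g$, then some nondegenerate $C\in\overline{S_f}$ has carrier $g$. Then $f$ is nondegenerate too, and $g\le f$ by Proposition~\ref{prop:nondeg} and Lemma~\ref{lem:below}.

(2) For $k\le1$ the strata are the faces of a polytope. For $n=k+4$ they are the positroid cells, which form a regular CW complex by \cite{GKL}.

Let $k=2$ and $n\ge7$. Let $f$ be the cell in which columns $6,\dots,n-1$ are zero, columns $2$ and $3$ are parallel, and the columns are otherwise generic. It is the gluing along $P=\{0,1\}$ and $P'=\{4,5\}$ of the top cell of $\Gr^{\ge0}_{1,5}$ with the zero subspace. So $f$ is a carrier. Let $g$ be the carrier with coloop $n$ whose core is the top cell of $\Gr^{\ge0}_{1,n-1}$.

By the coloop step, $\A_g$ is the interior of a four-dimensional cyclic polytope with vertices $1,\dots,n-1$. By Lemma~\ref{lem:short}, every preimage of a point of $\A_g$ has the form $\langle e_n,u\rangle$, with $u\ge0$ supported on $[1,n-1]$. Such a subspace lies in $\overline{S_f}$ if and only if $u$ is supported on $[1,5]$. So $\overline{\A_f}\cap\A_g$ is the part of $\A_g$ inside the simplex with vertices $1,\dots,5$. It is nonempty, and it is not all of $\A_g$, because $n-1\ge6$. Hence $\overline{\A_f}$ is not a union of strata.

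For $k>2$ and $n\ge k+5$, add the same $k-2$ coloops to both cells.
\end{proof}

\subsection{Enumerating the strata}

Let $G_{n,h}(q)$ be the sum of $q^{\dim_\M F}$ over the contracted Grassmannian forests of type $(h,n)$, and let $\G(x,y,q)=\sum G_{n,h}(q)x^ny^h$. Moerman and Williams \cite{MW} proved that
\[
x\,\G=\left(\frac{x}{1+x(1+y+yq\,\Psi^{\langle-1\rangle})}\right)^{\langle-1\rangle},
\]
where $\langle-1\rangle$ denotes the compositional inverse in $x$, and
\[
\Psi=x-x^2q\left(\frac1{1+xq}+\frac y{1+xyq}+\frac{xyq^2}{(1-xq^2)(1-xyq^2)}\right).
\]
Removing the terms of helicity $0$ and $1$ leaves
\[
\G_{\ge2}=\G-\frac1{1-x}-\frac{xy}{(1-x)(1-x-qx)}.
\]

\begin{theorem}\label{thm:GF}
Let $n\ge k+4$. The number of $r$-dimensional strata of $\A_{n,k}$ is the coefficient of $q^r$ in
\begin{equation}\label{eq:R}
\mathcal R_{n,k}(q)=\sum_{j=0}^k\binom nj(1+q)^j\,q^{4k+4-2n-2j}\,N_{n-j,\,k+2-j}(q),
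\end{equation}
where $N_{n,h}(q)=\sum_{i}\binom ni(-1-q)^i\,G_{n-i,h}(q)$. Equivalently,
\[
\mathcal R_{n,k}(q)=[x^ny^{k+2}]\ \frac1{q^2D}\ \G_{\ge2}\Big(\frac xD,\ q^4y,\ q\Big),\qquad D=q^2+x(1+q)(1-q^2y).
\]
\end{theorem}

\begin{proof}
For $h\ge2$, let $N_{n,h}$ be the sum of $q^{\dim_\M F}$ over the simple contracted forests of type $(h,n)$. Take any contracted forest of helicity $h$. Delete its leaves of helicity $0$, and then delete each leg that is parallel to the next one. Here an edge between two boundary vertices becomes a white leaf, and vertices of degree $2$ are erased. The first kind of deletion preserves $\dim_\M$, and the second lowers it by one.

The result is a simple forest. The process can be reversed for any choice of the two sets of deleted positions. Therefore $G_{n,h}=\sum_i\binom ni(1+q)^iN_{n-i,h}$, and binomial inversion gives the stated formula for $N_{n,h}$.

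By Theorem~\ref{thm:main}, the triple $(F,J_0,J_1)$ gives a stratum of dimension $\dim_\M F+|J_1|+4k+4-2n-2j$. Summing over triples gives \eqref{eq:R}.

For the last formula, we use that $\sum_{n}\sum_i\binom ni s^ia_{n-i}x^n=(1-sx)^{-1}a\big(x/(1-sx)\big)$ for any series $a(x)=\sum a_nx^n$. Apply this to $\G_{\ge2}$ with $s=-1-q$. Then substitute $(x,y)\mapsto(x/q^2,q^4y)$ and divide by $q^4$, which produces the powers of $q$ in \eqref{eq:R}. Finally, apply it again with $s=y(1+q)$. The two rational substitutions compose to $x\mapsto x/D$, with total prefactor $1/(q^2D)$.
\end{proof}

At $q=-1$, only the terms with $i=j=0$ survive. So $\mathcal R_{n,k}(-1)=G_{n,k+2}(-1)$, which equals $1$ by \cite{MW}. This agrees with Lam's theorem that $\A_{n,k}$ is a closed ball \cite{Lam26}.

\appendix
\section{Data}

The table lists the coefficients of $\mathcal R_{n,k}(q)$ in increasing degree, obtained from \eqref{eq:R} and the values of $G_{n,h}$ in \cite{MW}. The rows with $k=1$ count the faces of cyclic polytopes, and the row $(6,2)$ counts the positroid cells of $\Gr^{\ge0}_{2,6}$.

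\begin{center}
\begin{tabular}{cl}
\toprule
$(n,k)$ & number of strata of dimension $0,1,\dots,4k$\\
\midrule
$(5,1)$ & $5,\ 10,\ 10,\ 5,\ 1$\\
$(6,1)$ & $6,\ 15,\ 18,\ 9,\ 1$\\
$(7,1)$ & $7,\ 21,\ 28,\ 14,\ 1$\\
\midrule
$(6,2)$ & $15,\ 60,\ 110,\ 120,\ 90,\ 50,\ 21,\ 6,\ 1$\\
$(7,2)$ & $21,\ 105,\ 231,\ 294,\ 259,\ 168,\ 70,\ 14,\ 1$\\
$(8,2)$ & $28,\ 168,\ 420,\ 600,\ 584,\ 392,\ 152,\ 24,\ 1$\\
$(9,2)$ & $36,\ 252,\ 696,\ 1089,\ 1134,\ 768,\ 279,\ 36,\ 1$\\
\midrule
$(8,3)$ & $56,\ 420,\ 1344,\ 2590,\ 3556,\ 3752,\ 3108,\ 2058,\ 1100,\ 448,\ 124,\ 20,\ 1$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
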